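# Five-brane instantons and the Hessian of the flux superpotential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which fermion zero modes of an M5-instanton are lifted by a supersymmetric four-form flux on a Calabi–Yau four-fold. The flux sources a world-volume three-form, which enters the Dirac equation at the same order as the flux itself. With this term included, the mass matrix of the zero modes is a cup product in cohomology. For a class of divisors that contains all smooth uniruled ones, its kernel on the $(0,2)$ modes is read off from the Hessian of the flux superpotential. In particular, a flux that makes all complex structure moduli massive lifts all these modes. We construct two four-folds with $SU(4)$ holonomy and quantized flux in which the number of zero modes drops from four to two and from ten to two.

## 1. Introduction

In flux compactifications of M-theory and F-theory the complex structure moduli are fixed by the superpotential $W=\int F\wedge\Omega$ [1], while the Kähler moduli require nonperturbative effects [2]. An M5-brane wrapped on a divisor $D$ of the four-fold $X$ can supply such an effect if it has exactly two fermion zero modes. Without flux this requires $h^{0,1}(D)=h^{0,2}(D)=h^{0,3}(D)=0$ [3].

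It was argued in [4] that flux relaxes this requirement. Using the Dirac equation of Kallosh and Sorokin [5], Saulina [6] showed that $h^{0,2}=1$ is allowed if a certain integral of the flux does not vanish. Kallosh, Kashani-Poor and Tomasiello [7] obtained the corresponding linear system for any $h^{0,2}$ and solved it on $K3\times K3$.

These criteria have two limitations. They involve the Ricci-flat metric and the harmonic representative of the flux, which are not known explicitly. They also omit the world-volume three-form $H$, as does [8]. Since $dH=F|_D$, one can set $H=0$ only if the pull-back of $F$ vanishes at every point of $D$. An example other than $K3\times K3$ was left as an open problem in [6].

Later work points to a more geometric answer. The analysis of Euclidean D3-branes in [9,10] includes world-volume flux. It finds a coupling of this flux to the extrinsic curvature, and interprets part of the mass terms geometrically. Duality and effective field theory suggest that flux lifts instanton zero modes when it gives mass to related moduli [4,11]; this idea was developed by Uranga [12]. Still, deciding which four-form flux lifts the modes of which divisor is regarded as a hard problem [13].

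In this note we derive a precise criterion from the five-brane equations, with $H$ included. Let $i:D\to X$ be a smooth connected divisor on which $F$ is cohomologically trivial, as $dH=F|_D$ demands. The $(0,2)$ modes are the conjugates of holomorphic two-forms $\sigma$. The Gysin map

$$i_*:H^{2,0}(D)\to H^{3,1}(X)\cong H^1(X,T_X) \tag{1.1}$$

assigns to each $\sigma$ a complex structure deformation $\mu_\sigma$. Suppose that (1.1) is injective. We show that this holds whenever $D$ is covered by rational curves. Our main result is that, at leading order in the large volume expansion,

$$\bar\sigma\ \text{remains massless}\iff W''(\mu,\mu_\sigma)=0\ \text{ for all }\mu\in H^1(X,T_X), \tag{1.2}$$

where $W''$ is the Hessian of $W$. Neither the metric nor the choice of $H$ appears in this condition.

It follows that if $W''$ is non-degenerate, every such divisor with

$$h^{0,1}=h^{0,3}=0,\qquad h^{0,2}\ \text{arbitrary} \tag{1.3}$$

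has exactly two zero modes at large volume. No separate non-degeneracy condition has to be imposed on the flux. The criterion can also be evaluated for fluxes made of algebraic cycles, and we use this to construct examples of the kind asked for in [6].

The plan is as follows. In Section 2 we describe the background and solve for $H$. In Section 3 we derive the Dirac equation and write it in terms of differential forms. In Section 4 we compute the mass matrix for an arbitrary smooth divisor. In Section 5 we prove (1.2). Section 6 contains the examples, and Section 7 the conclusions.

## 2. The flux background and the three-form on the M5-instanton

In this section we fix the background and find the three-form that it induces on the brane.

Let $X$ have holonomy $SU(4)$, Kähler form $J$ and holomorphic four-form $\Omega$. Let $t$ be its linear size in Planck units. At large $t$, supersymmetry requires $F$ to be a real harmonic $(2,2)$-form with [14]

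$$J\wedge F=0. \tag{2.1}$$

Its class $G$, in units of the flux quantum, obeys [15,16]

$$G+\tfrac12c_2(X)\in H^4(X,\mathbb Z),\qquad \tfrac12G^2+n_{M2}=\frac{\chi(X)}{24}. \tag{2.2}$$

We keep the $n_{M2}\ge0$ space-filling membranes away from $D$, and we treat the five-brane as a probe.

Contraction with $\Omega$ identifies the normal bundle $N$ of $D$ with $K_D$. Spinors on $X$ are $(0,p)$-forms. A one-form $\xi$ acts on them by

$$c(\xi)=\sqrt2\,\big(\xi^{0,1}\wedge{}+\iota_{\xi^{1,0}}\big),$$

where the contraction uses the metric. For a $k$-form we write $c(\omega)=\frac1{k!}\omega_{M_1\dots M_k}\Gamma^{M_1\dots M_k}$.

Along $D$ the spinors split as $S_+\oplus S_-$ according to six-dimensional chirality. Let $n$ be a local unit normal vector of type $(1,0)$, and let $\nu$ be the dual one-form. The world-volume fermion is a section of $S_+$,

$$\theta=b_{(0)}+b_{(2)}+\bar\nu\wedge\big(a_{(0)}+a_{(2)}\big). \tag{2.3}$$

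Here $b_{(p)}$ is a $(0,p)$-form on $D$, and $a_{(p)}$ is a $(0,p)$-form with values in $N$. Every field is also a doublet of the external $Spin(3)$. This index is a spectator and doubles all counts.

To leading order the three-form satisfies

$$dH=F|_D,\qquad c(H)\,S_+=0. \tag{2.4}$$

The second equation is the self-duality condition. It selects the eigenspace of the Hodge star spanned by $(3,0)$-forms, by $J\wedge(1,0)$-forms and by primitive $(1,2)$-forms. In Euclidean signature $H$ is therefore complex.

We assume that $F|_D$ is exact. Let $\mathcal G$ be the Green operator of the $\partial$-Laplacian on $D$, and put $H=\partial^\dagger\mathcal G(F|_D)$. The Kähler identities $\{\bar\partial,\partial^\dagger\}=0$ and $[J\wedge,\partial^\dagger]=i\bar\partial$, together with (2.1), give

$$H\in\Omega^{1,2}(D),\qquad \partial H=F|_D,\qquad \bar\partial H=0,\qquad J\wedge H=0. \tag{2.5}$$

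This solves (2.4). The difference of two solutions is closed and self-dual, hence harmonic. Thus for the divisors (1.3) every solution satisfies (2.5).

For other divisors we restrict attention to solutions of the form (2.5). These are the ones for which $c(H)$ annihilates the unbroken supersymmetry, the spinor $\bar\Omega$.

## 3. The Dirac equation in terms of differential forms

The goal of this section is the fermion equation to first order in $F$ and $H$. The result is the system (3.8)–(3.11).

We use orthonormal indices $a,b$ along $D$ and $I$ normal to it. The shape operator is $A_Iu=-(\nabla_ue_I)^{\rm tangent}$. It is symmetric, and it is traceless because $D$ is complex. It acts on forms as a derivation,

$$(A_I\cdot H)(u,v,w)=H(A_Iu,v,w)+H(u,A_Iv,w)+H(u,v,A_Iw).$$

In orthonormal frames $F\sim t^{-4}$, $H\sim t^{-3}$ and $A_I\sim t^{-1}$. A coupling to $A_I\cdot H$ is therefore as large as the coupling to $F$. Both are of order $\varepsilon=t^{-3}$ relative to the kinetic term. Warping, the external components of the flux and all terms nonlinear in $F$ and $H$ are of relative order $\varepsilon^2$ or smaller.

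We start from the $\kappa$-symmetric equation of [17], linearized in the 32-component spinor $\Theta$ in eq. (20) of [5]. Dropping terms quadratic in $H$, it reads

$$\Gamma^a\,\Pi\,\widehat\nabla_a\Theta=0,\qquad \Pi=P_++\alpha\,c(H), \tag{3.1}$$

$$\widehat\nabla_a=\nabla_a+\tfrac12(A_I)_{ab}\Gamma^I\Gamma^b+T_a,\qquad T_a=\tfrac1{24}\big(3\,c(F)\Gamma_a-\Gamma_a\,c(F)\big). \tag{3.2}$$

Here $P_+$ projects on $S_+$, and $\widehat\nabla$ is the pull-back of the supercovariant derivative. The connection $\nabla$ is that of the tangent and normal bundles, and it preserves $S_\pm$.

The projector given in [5] has $|\alpha|=\frac14$. The sign of $\alpha$ relative to the Bianchi identity matters for us, so we derive it from $\kappa$-symmetry.

Let $F_k$ be the part of $F$ with $k$ legs along $D$, so that $k=2,3,4$. From $\Gamma^ac(F_k)\Gamma_a=(6-2k)\,c(F_k)$ we get

$$\Gamma^aT_a=\sum_k\frac{2-k}4\,c(F_k)=-\tfrac12c(F_4)-\tfrac14c(F_3). \tag{3.3}$$

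The operator $\Gamma^ac(\nabla_aH)$ is the sum of $c(dH)$ and the action of a two-form. By (2.4) the two terms cancel on $S_+$. In six dimensions a four-form acts as its dual two-form times the chirality. The two terms are therefore equal on $S_-$:

$$\Gamma^ac(\nabla_aH)=2\,c(dH)\quad\text{on }S_-. \tag{3.4}$$

By $\kappa$-symmetry, every $\Theta$ with $\Pi\Theta=0$ solves (3.1). These spinors are $\Theta=\kappa-\alpha c(H)\kappa$ with $\kappa\in S_-$. We insert them in (3.1). The term of order zero vanishes because ${\rm tr}\,A_I=0$. At first order the terms containing $\nabla_a\kappa$ cancel, and (3.3), (3.4) leave

$$-\tfrac12c(F|_D)\,\kappa-2\alpha\,c(dH)\,\kappa=0. \tag{3.5}$$

Hence $\alpha=-\frac14$.

Now we choose the gauge $\Theta=\theta\in S_+$. The term $c(H)$ in $\Pi$ acts on the part of $\widehat\nabla_a\theta$ that lies in $S_-$. At leading order this part is the shape operator term of (3.2). Diagonalizing $A_I$, one finds

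$$(A_I)_{ab}\,\Gamma^ac(H)\Gamma^b=2\,c(A_I\cdot H)-({\rm tr}A_I)\,c(H).$$

Since $c(F_3)=\Gamma^Ic(\iota_IF|_D)$, equation (3.1) becomes

$$\Gamma^a\nabla_a\theta=\tfrac14\,\Gamma^Ic(\Psi_I)\,\theta, \tag{3.6}$$

$$\Psi_I=\iota_IF|_D+A_I\cdot H. \tag{3.7}$$

The first term of (3.7) is the one used in [6,7]. The second arises because $\Pi$ in (3.1) acts after the derivative. It is the five-brane counterpart of the D3-brane coupling found in [9].

It remains to sort the terms by type. The operator $A_n$ maps $T^{0,1}D$ to $T^{1,0}D$ and annihilates $T^{1,0}D$. So $A_n\cdot$ sends $(p,q)$-forms to $(p-1,q+1)$-forms, and $A_{\bar n}\cdot$ does the opposite. Also $A_I\cdot J=0$ and $\iota_IJ|_D=0$, so both terms of (3.7) are primitive by (2.1) and (2.5).

Thus $\Psi_{\bar n}$ is a primitive $(2,1)$-form. The form $\Psi_n$ is the sum of the $(0,3)$-form $A_n\cdot H$ and a primitive $(1,2)$-form, and the latter annihilates $S_+$. Inserting (2.3) in (3.6) we obtain

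$$\bar\partial b_{(0)}-\bar\partial^\dagger b_{(2)}=0, \tag{3.8}$$

$$\bar\partial b_{(2)}=-\tfrac14\,c(A_n\cdot H)\,a_{(0)}, \tag{3.9}$$

$$\bar\partial a_{(0)}-\bar\partial^\dagger a_{(2)}=-\tfrac14\,c(\Psi_{\bar n})\,b_{(2)}, \tag{3.10}$$

$$\bar\partial a_{(2)}=0. \tag{3.11}$$

## 4. The mass matrix of the zero modes

Here we reduce (3.8)–(3.11) to a finite-dimensional problem and show that this problem is cohomological. The Hodge numbers of $D$ are arbitrary in this section.

For a $(0,1)$-form $\mu$ with values in $(1,0)$-vectors, let $\mu\lrcorner=d\bar z^j\wedge\iota_{\mu_{\bar j}}$. This is an even derivation, and $A_n\cdot=A_n\lrcorner$. For a $(1,0)$-vector field $u$ we have

$$\bar\partial\,\iota_u+\iota_u\bar\partial=(\bar\partial u)\lrcorner\,,\qquad [\bar\partial,\mu\lrcorner]=(\bar\partial\mu)\lrcorner\,. \tag{4.1}$$

Consider the complex conjugate of $\Psi_{\bar n}$,

$$\Phi_n=\iota_nF|_D+A_n\lrcorner\bar H. \tag{4.2}$$

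It is linear in $n$, so it defines a $(1,2)$-form $\Phi$ with values in $N^{-1}$.

To differentiate $\Phi$, take $n$ to be the orthogonal lift of a local holomorphic section of $N$. Then $\bar\partial n=-A_n$, and hence $\bar\partial A_n=0$. From (2.5) we have $\bar\partial\bar H=F|_D$. Now (4.1) gives

$$\bar\partial\Phi_n=-A_n\lrcorner F|_D+A_n\lrcorner F|_D=0. \tag{4.3}$$

The coefficient fixed by $\kappa$-symmetry is exactly the one needed for this cancellation. So $\Phi$ defines a class in $H^2(D,\Omega^1_D\otimes N^{-1})$.

This class has a holomorphic description. Extend $\bar H$ to a $(0,1)$-form with values in $\Omega^2_X|_D$ by setting $\iota_n\bar H=0$. Then $F-\bar\partial\bar H$ takes values in the kernel $\Omega^1_D\otimes N^{-1}$ of the map $\Omega_X^2|_D\to\Omega^2_D$. By (4.1), its contraction with $n$ is $\Phi_n$. Thus $[\Phi]$ is a preimage of $[F]$ in the exact sequence

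$$H^1(\Omega_D^2)\to H^2(\Omega^1_D\otimes N^{-1})\to H^2(\Omega^2_X|_D). \tag{4.4}$$

The preimage is unique if $h^{2,1}(D)=0$. In general the freedom in choosing it is the freedom to add a harmonic form to $H$.

We turn to the zero modes. Without flux the solutions are harmonic forms $b_{(0)},b_{(2)},a_{(0)},a_{(2)}$, which number $1,h^{0,2},h^{0,3},h^{0,1}$. At first order the mass matrix is found by inserting them in the right sides of (3.9) and (3.10) and projecting on harmonic forms.

Consider (3.10) first. A harmonic $b_{(2)}$ equals $\bar\sigma$ with $\sigma\in H^{2,0}(D)$. By the hard Lefschetz theorem, the harmonic $(0,1)$-forms with values in $N$ are the forms $\gamma_\rho$ defined by

$$(\gamma_\rho\lrcorner\,\Omega)|_D=J\wedge\rho,\qquad\rho\in H^{2,0}(D). \tag{4.5}$$

At a point, the Hermitian product of a $(0,1)$-form $\gamma$ with $c(\Psi_{\bar n})\bar\sigma$ is an $SU(3)$-invariant trilinear function of $\gamma,\Phi_n,\sigma$. So is $\gamma\wedge\Phi_n\wedge\sigma$ divided by the volume form. There is only one singlet in $\bar{\mathbf 3}\otimes\mathbf 6\otimes\bar{\mathbf 3}$. Both functions are nonzero on

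$$\gamma=d\bar z^1,\qquad\Phi_n=dz^1\wedge d\bar z^2\wedge d\bar z^3,\qquad\sigma=dz^2\wedge dz^3.$$

They therefore agree up to a universal nonzero constant. Up to this constant and complex conjugation, the mass matrix of the $(0,2)$ modes is

$$M(\rho,\sigma)=\int_D\gamma_\rho\wedge\Phi\wedge\sigma. \tag{4.6}$$

It is symmetric, because the singlet is symmetric in the two factors $\bar{\mathbf 3}$. By (4.3) it is a cup product of cohomology classes. If the second term of (4.2) is dropped, (4.6) reduces to the matrix of [7], and for $h^{0,2}=1$ to the integral of [6].

For (3.9), pairing with holomorphic three-forms gives the mass matrix

$$Q(s,s')=\int_D(A_s\lrcorner H)\wedge\iota_{s'}\Omega,\qquad s,s'\in H^0(D,N). \tag{4.7}$$

Up to sign, $A_s$ represents the Kodaira–Spencer class of the deformation $s$ of $D$. So $Q$ depends only on the Dolbeault class of $H$, that is, on its harmonic part. This is the five-brane form of the lifting mechanism of [9].

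The modes $b_{(0)}$ and $a_{(2)}$ do not appear on the right sides. Restoring the doublet index, the number of modes that are massless at first order is

$$n_0=2\,\big(1+h^{0,1}+\dim\ker M+\dim\ker Q\big). \tag{4.8}$$

Higher orders cannot increase this number. Write the rescaled Dirac operator as $\mathsf D_0+\varepsilon\mathsf D_1+\varepsilon^2\mathsf D_2(\varepsilon)$, where $\mathsf D_2$ is any first-order operator with uniformly bounded coefficients. Split $\theta=\theta_0+\theta_\perp$ with $\theta_0\in\ker\mathsf D_0$.

Since $\mathsf D_0$ is elliptic, for small $\varepsilon$ the projection of the equation on the image of $\mathsf D_0$ determines $\theta_\perp=O(\varepsilon)\theta_0$. The remaining projection is $\varepsilon(\mathsf M+O(\varepsilon))\theta_0=0$, where $\mathsf M$ is the first-order mass matrix. A small perturbation does not lower the rank of a matrix.

We conclude that at large volume there are at most $n_0$ zero modes. There are always at least two, because the Killing spinors of the two broken supersymmetries obey $\widehat\nabla\Theta=0$. So if $n_0=2$, there are exactly two.

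## 5. M5-instantons with two fermion zero modes

The goal of this section is to prove (1.2) by relating $M$ to the superpotential.

Let $\mu$ represent a class in $H^1(X,T_X)$. Along $D$ we split it into tangent and normal parts, $\mu=\mu^T+\mu^N$. The class of $\mu^N$ in $H^1(D,N)$ is the obstruction to deforming $D$ together with $X$.

Locally $\mu^N=\gamma\otimes n$, with $n$ as in (4.3) and $\bar\partial\gamma=0$. The equation $\bar\partial\mu=0$ then gives $\bar\partial\mu^T=-\gamma\wedge A_n$. Using (4.1),

$$(\mu\lrcorner F)|_D=\gamma\wedge\iota_nF|_D+\mu^T\lrcorner\,\bar\partial\bar H=\mu^N\wedge\Phi+\bar\partial(\mu^T\lrcorner\bar H). \tag{5.1}$$

Since $F$ is of type $(2,2)$, both $W$ and its first derivatives vanish. The Hessian is

$$W''(\mu,\mu')=\int_XF\wedge(\mu\lrcorner\mu'\lrcorner\Omega)=-\int_X(\mu\lrcorner F)\wedge(\mu'\lrcorner\Omega). \tag{5.2}$$

The second form follows by applying $\mu\lrcorner$ to $F\wedge(\mu'\lrcorner\Omega)$, which vanishes because it is of type $(5,3)$.

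The Gysin map is characterized by $\int_X\eta\wedge i_*\sigma=\int_D\eta\wedge\sigma$ for all classes $\eta$. We define $\mu_\sigma$ by $\mu_\sigma\lrcorner\Omega=i_*\sigma$. Combining (5.1) and (5.2), we obtain

$$W''(\mu,\mu_\sigma)=-\int_D(\mu\lrcorner F)\wedge\sigma=-\int_D\mu^N\wedge\Phi\wedge\sigma. \tag{5.3}$$

Compare this with (4.6). The forms $\gamma_\rho$ span $H^1(D,N)$. Hence, for every smooth divisor,

$$\sigma\in\ker M\ \Longrightarrow\ W''(\mu,\mu_\sigma)=0\ \text{ for all }\mu. \tag{5.4}$$

The converse holds if the classes $\mu^N$ also span $H^1(D,N)$. Contraction with $\Omega$ turns the map $\mu\mapsto\mu^N$ into the restriction $H^{3,1}(X)\to H^{3,1}(D)$. The complex conjugate of this restriction is the transpose of (1.1). So the classes $\mu^N$ span exactly when (1.1) is injective.

This proves (1.2). Equivalently, when (1.1) is injective,

$$\ker M\;\cong\;i_*H^{2,0}(D)\cap\ker W''. \tag{5.5}$$

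Next we show that (1.1) is injective if $D$ is uniruled, that is, covered by rational curves. We may assume $h^{0,2}>0$. The maximal rationally connected fibration [18] is then a rational map from $D$ to a smooth projective surface $S$. Over an open set it is a proper morphism with fibre $f\cong\mathbb P^1$, and all holomorphic two-forms on $D$ are pulled back from $S$. For any closed $(1,1)$-form $\eta$, integration over the fibres gives

$$\int_D\eta\wedge\sigma\wedge\bar\rho=\Big(\int_f\eta\Big)\int_S\sigma\wedge\bar\rho.$$

We have $K_D\cdot f=-2$, and we put $v=\int_fJ$. The self-intersection formula and Poincaré duality now give

$$i^*i_*\sigma=c_1(K_D)\wedge\sigma=-\frac2v\,J\wedge\sigma\quad\text{in }H^{3,1}(D). \tag{5.6}$$

The right side is nonzero for $\sigma\neq0$, so $i_*$ is injective.

Equation (5.6) also says that $\mu_\rho^N=-\frac2v\gamma_\rho$ in cohomology. For uniruled divisors we therefore obtain the mass matrix itself:

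$$M(\rho,\sigma)=\frac v2\,W''(\mu_\rho,\mu_\sigma). \tag{5.7}$$

When $D$ resolves a surface of $A_1$ singularities, the $\mu_\sigma$ are the Cartan components of the adjoint chiral fields. In that case (5.7) says that the zero modes acquire the mass matrix of these fields, as the gauge theory argument of [4] suggests.

We conclude the following for divisors with injective Gysin map.

1. Under (1.3), the instanton has exactly two zero modes at large volume if no nonzero $\mu_\sigma$ lies in $\ker W''$. This is automatic if the flux makes all complex structure moduli massive.
2. A flux with $W''=0$ lifts no $(0,2)$ mode at leading order, however large the flux is. This includes every linear combination of products of divisor classes. Indeed, $\mu\lrcorner$ maps a divisor class to $H^{0,2}(X)=0$.

## 6. Two four-folds with SU(4) holonomy

In this section we construct two backgrounds satisfying (2.1) and (2.2), and we show that $M$ is non-degenerate in both.

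### The four-folds

Each four-fold is a hypersurface in a toric five-fold $Y$, given by

$$P=p_1q_1+p_2q_2+e\,x_0x_1\,r=0. \tag{6.1}$$

Square brackets denote divisor classes.

*Model I* is a Weierstrass model over $B=\mathbb F_2\times\mathbb P^1$. The surface $\mathbb F_2$ has base coordinates $x_0,x_1$ and fibre coordinates $e,y$, with $[y]=[e]+2[x]$. The second factor has coordinates $z_0,z_1$. Thus $c_1\equiv c_1(B)=2[y]+2[z]$. The space $Y$ is the usual $\mathbb P(2,3,1)$ bundle over $B$, with fibre coordinates $p_1,p_2,\zeta$. We take

$$q_1=p_1^2+\lambda_2p_1\zeta^2+\lambda_4\zeta^4,\qquad q_2=p_2+\lambda_3\zeta^3,\qquad r=z_0\,r'\zeta^6,$$

with general $\lambda_k$ of class $kc_1$ and general $r'$ of class $11[y]+11[z]$. Producing algebraic cycles by such a factorization is the method of Braun, Collinucci and Valandro [19].

*Model II* is a resolved hypersurface of degree ten in $\mathbb P(1,1,2,2,2,2)$. Here $Y$ is a $\mathbb P^4$ bundle over the line with coordinates $x_0,x_1$. Its fibre coordinates are $e,z_0,\dots,z_3$, with $[z]=[e]+2[x]$. We take general $p_i,q_i,r$ of classes $2[z],3[z],4[z]$.

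All the general sections above belong to base point free systems. The three-fold $T=\{p_1=p_2=0\}$ is smooth. The divisor $ex_0x_1r=0$ has normal crossings on $T$, so its singular locus is a curve $\Sigma$.

Away from $T$, the four-fold is smooth by Bertini's theorem, applied by varying the $q_i$. (A Weierstrass model is always smooth along $\zeta=0$.) A singular point on $T$ would lie on $\Sigma$ and satisfy $q_1=q_2=0$. General $q_1,q_2$ have no common zero on a curve. Hence $X$ is smooth.

Give $x_0,x_1$ weight $1$, give $e$ weight $-2$, and give all other coordinates weight $0$. Then $p_i,q_i,r$ have weight zero, so at $e=0$ they do not depend on $x$. Therefore

$$D=X\cap\{e=0\}=S\times\mathbb P^1,\qquad S=\{p_1q_1+p_2q_2=0\}. \tag{6.2}$$

The surface $S$ is smooth by the same argument as for $X$. It contains the curve $C=\{p_1=p_2=0\}$. In Model I, $S$ is an elliptic K3 surface and $C$ is a section. In Model II, $S$ is a quintic surface and $C$ is an elliptic quartic. Thus $D$ satisfies (1.3), with $h^{0,2}=1$ and $h^{0,2}=4$ respectively.

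The projection of $X$ to the $x$-line has simply connected general fibres, and it has a section inside $D$. So $X$ is simply connected. Also $h^{2,0}(X)=0$, as for any Weierstrass four-fold over a toric base and any anticanonical hypersurface in a smooth projective toric five-fold. By the Beauville–Bogomolov decomposition, the holonomy is $SU(4)$.

### The flux

The four-fold contains two disjoint smooth surfaces $Z_j=\{p_1=p_2=x_j=0\}$. We take

$$G=[Z_0]-[Z_1]. \tag{6.3}$$

This class is integral and of type $(2,2)$. The surface $Z_j$ meets $D$ transversally in $C_j=C\times\{x_j=0\}$. The two curves are homologous in $D$, so $G|_D=0$ in integral cohomology.

It follows that $[e]\cdot G=0$, and clearly $[x]\cdot G=0$. In Model I there are two more classes. The zero section misses the $Z_j$, so $[\zeta]\cdot G=0$. The class $[z]\cdot G$ is the difference of two rulings of the surface $\{p_1=p_2=z_0=0\}\cong\mathbb F_2$, which lies in $X$, so it vanishes too. Hence (2.1) holds for every Kähler class restricted from $Y$.

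For Model I we use the standard formulas [16,20]

$$c_2(X)=12[\zeta]c_1+c_2(B)+11c_1^2,\qquad \frac{\chi(X)}{24}=12+15\int_Bc_1^3,$$

with $c_2(B)=4[x][y]+4[y][z]$ and $\int_Bc_1^3=48$. For Model II, adjunction gives the total Chern class

$$\frac{(1+[z])^4\,(1+[z]+2[x][z])}{1+5[z]},$$

with $[x]^2=0$, $[z]^4[x]=1$ and $[z]^5=2$ on $Y$. Thus $c_2(X)=10[z]^2+2[x][z]$ and $\chi(X)=2160$. In both models $c_2(X)$ is even, so (6.3) is correctly quantized.

The normal bundle of $Z_j$ in $X$ has Chern class $(1+[p_1])(1+[p_2])/(1+[P])$. Its second Chern class is $[q_1][q_2]$, so $\frac12G^2=\int_{Z_0}[q_1][q_2]$. We find:

| | $D$ | $h^{0,2}(D)$ | $\chi(X)/24$ | $G^2/2$ | $n_{M2}$ |
|---|---|---|---|---|---|
| Model I | $K3\times\mathbb P^1$ | 1 | 732 | 96 | 636 |
| Model II | quintic $\times\,\mathbb P^1$ | 4 | 90 | 36 | 54 |

In both cases the tadpole is cancelled by a positive number of membranes.

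### The mass matrix

We evaluate (5.3) by representing $[Z_j]$ by its current of integration $\delta_{Z_j}$, as in Bloch's semiregularity formula [21]. The current $\mu\lrcorner\delta_{Z_j}$ involves only the components of $\mu$ normal to $Z_j$.

By transversality this current can be restricted to $D$, and $N_{Z_j/X}|_{C_j}=N_{C_j/D}$. The restriction is $\mu_j\lrcorner\delta_{C_j}$, where $\mu_j$ is the image of $\mu$ in $H^1(C_j,N_{C_j/D})$. Moving the derivation onto $\sigma$, we get in units of the flux quantum

$$W''(\mu,\mu_\sigma)=\int_{C_0}\mu_0\lrcorner\sigma-\int_{C_1}\mu_1\lrcorner\sigma. \tag{6.4}$$

Since $\sigma$ comes from $S$, each term is the Serre pairing of $H^1(C,N_{C/S})$ with $H^0(C,K_S|_C)$. In both models the restriction $H^0(S,K_S)\to H^0(C,K_S|_C)$ is an isomorphism. Both spaces consist of the constants in Model I and of the linear forms in $z$ in Model II.

We now choose the deformations. Let $\ell$ be a multiple of $y$ in Model I, and a linear form in $z$ in Model II. It ranges over a space of dimension $h^{0,2}$. Put $U_j=\{x_j\ne0\}$ and consider the vector field

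$$\tau=\frac{\ell}{x_0x_1}\,\frac{\partial}{\partial e}\quad\text{on }U_0\cap U_1. \tag{6.5}$$

Every monomial of $\partial_eP$ has degree at least two in $x$. Hence $\tau(P)=P_1-P_0$ with $P_j$ regular on $U_j$. Deform the equation $P$ by $P_j$ in the chart $U_j$, and glue the charts with $\tau$. This defines a first-order deformation $\mu(\ell)$ of $X$.

Write $\partial_eP|_{e=0}=k_0x_0^2+k_1x_0x_1+k_2x_1^2$. By (6.1),

$$k_1\equiv r\mod(p_1,p_2,q_1,q_2).$$

We may choose the splitting so that at $e=0$

$$P_1=\ell\Big(k_0\frac{x_0}{x_1}+k_1\Big),\qquad P_0=-\ell\,k_2\frac{x_1}{x_0}.$$

The curve $C_0$ lies in $U_1$, and $P_1=\ell k_1$ on it. The curve $C_1$ lies in $U_0$, and $P_0=0$ on it.

In the chart $U_j$, the class $\mu(\ell)$ is the coboundary of $P_j$ in the normal sequence of $X\subset Y$, up to an overall sign. On $C_j$ we have $e=0$. There the normal sequence of $Z_j\subset X\subset Y$ is the direct sum of a trivial piece, along $x$, and

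$$0\to N_{C/S}\to\mathcal O_C([p_1])\oplus\mathcal O_C([p_2])\xrightarrow{\ (q_1,q_2)\ }\mathcal O_C([P])\to0. \tag{6.6}$$

Let $\delta$ be the coboundary map of (6.6). Its kernel consists of the combinations of $q_1$ and $q_2$. Equation (6.4) becomes

$$W''(\mu(\ell),\mu_\sigma)=\pm\big\langle\delta(\ell r),\,\sigma|_C\big\rangle. \tag{6.7}$$

The Serre pairing is perfect. By (5.4), $M$ is therefore non-degenerate if $\delta(\ell r)\neq0$ for all $\ell\ne0$. All sections on $C$ are restrictions of polynomials, so this condition reads

$$\ell\,r\notin(p_1,p_2,q_1,q_2)\quad\text{at }e=0,\ \text{for all }\ell\neq0. \tag{6.8}$$

Among data for which the four generators have no common zero, (6.8) is an open condition. It suffices to verify it for one choice, which need not give a smooth surface.

In Model I set $y=\zeta=1$ and take $\lambda_3=z_0^6$, $\lambda_4=z_1^8$, $r=z_0^5z_1^7$. Then $r$ is not in the ideal.

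In Model II take

$$(p_1,p_2,q_1,q_2)=(z_0^2,z_1^2,z_2^3,z_3^3),\qquad r=z_2^2z_3^2+z_0z_1z_2z_3.$$

Modulo the ideal, the products $z_0r,\dots,z_3r$ are

$$z_0z_2^2z_3^2,\qquad z_1z_2^2z_3^2,\qquad z_0z_1z_2^2z_3,\qquad z_0z_1z_2z_3^2,$$

and these are linearly independent.

So (6.8) holds for general coefficients. We conclude that the flux (6.3) reduces the number of zero modes from four to two in Model I, and from ten to two in Model II.

In both models $b_3(D)=0$, so the partition function of the chiral two-form contains no theta function that could vanish [22]. The divisor $D$ is the only effective divisor in its class, since $h^0(N)=0$. The membranes are away from $D$, where they would produce a zero of the prefactor [23]. By the usual instanton rules [3], $D$ therefore contributes to the superpotential, although its arithmetic genus is $2$ or $5$.

In Model I the divisor is vertical and has the Hodge numbers considered in [6]. The flux is orthogonal to the zero section and to the vertical divisors, so this model also has an F-theory limit.

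## 7. Conclusion

We have included the world-volume three-form in the Dirac equation of an M5-instanton. It completes the flux coupling to a $\bar\partial$-closed form, and the zero mode count (4.8) becomes a computation in cohomology.

When the Gysin map is injective, and in particular for uniruled divisors, the unlifted $(0,2)$ modes correspond one to one to the massless complex structure deformations in its image. The non-degeneracy conditions of [6,7] are thus replaced by a condition on $W''$, which holds automatically once all complex structure moduli are massive. The two examples show that the lifting occurs on four-folds with $SU(4)$ holonomy, for quantized fluxes within the tadpole bound. We do not claim that these particular fluxes fix all the other moduli.

Our analysis applies to smooth divisors at large volume. When $M$ or $Q$ is degenerate, we have not decided whether the remaining modes are lifted at higher order. When the Gysin map has a kernel, (4.6) and (5.4) still hold, but we have not expressed the rank of $M$ through $W''$. When $b_3(D)\ne0$, the sum over harmonic three-forms must be performed before one can assert that the superpotential is nonzero. It would be interesting to carry out this sum for divisors with $h^{0,3}>0$, where (4.7) changes from term to term.

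## References

[1] S. Gukov, C. Vafa, E. Witten, "CFT's from Calabi–Yau four-folds", hep-th/9906070.

[2] S. Kachru, R. Kallosh, A. Linde, S. Trivedi, "De Sitter vacua in string theory", hep-th/0301240.

[3] E. Witten, "Non-perturbative superpotentials in string theory", hep-th/9604030.

[4] L. Görlich, S. Kachru, P. Tripathy, S. Trivedi, "Gaugino condensation and nonperturbative superpotentials in flux compactifications", hep-th/0407130.

[5] R. Kallosh, D. Sorokin, "Dirac action on M5 and M2 branes with bulk fluxes", hep-th/0501081.

[6] N. Saulina, "Topological constraints on stabilized flux vacua", hep-th/0503125.

[7] R. Kallosh, A.-K. Kashani-Poor, A. Tomasiello, "Counting fermionic zero modes on M5 with fluxes", hep-th/0503138.

[8] D. Tsimpis, "Fivebrane instantons and Calabi–Yau fourfolds with flux", hep-th/0701287.

[9] M. Bianchi, A. Collinucci, L. Martucci, "Magnetized E3-brane instantons in F-theory", arXiv:1107.3732.

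[10] M. Bianchi, G. Inverso, L. Martucci, "Brane instantons and fluxes in F-theory", arXiv:1212.0024.

[11] P. Berglund, P. Mayr, "Non-perturbative superpotentials in F-theory and string duality", hep-th/0504058.

[12] A. Uranga, "D-brane instantons and the effective field theory of flux compactifications", arXiv:0808.2918. See also R. Blumenhagen, M. Cvetič, S. Kachru, T. Weigand, "D-brane instantons in type II string theory", arXiv:0902.3251.

[13] K. Chen, Q. Lou, Y.-N. Wang, "Constraining F-theory model building with QCD axions", arXiv:2605.03963.

[14] K. Becker, M. Becker, "M-theory on eight-manifolds", hep-th/9605053.

[15] E. Witten, "On flux quantization in M-theory and the effective action", hep-th/9609122.

[16] S. Sethi, C. Vafa, E. Witten, "Constraints on low-dimensional string compactifications", hep-th/9606122.

[17] P. Howe, E. Sezgin, P. West, "Covariant field equations of the M-theory five-brane", hep-th/9702008.

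[18] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer (1996), Chapter IV.

[19] A. Braun, A. Collinucci, R. Valandro, "G-flux in F-theory and algebraic cycles", arXiv:1107.5337.

[20] R. Friedman, J. Morgan, E. Witten, "Vector bundles and F theory", hep-th/9701162.

[21] S. Bloch, "Semi-regularity and de Rham cohomology", Invent. Math. 17 (1972) 51.

[22] E. Witten, "Five-brane effective action in M-theory", hep-th/9610234.

[23] O. Ganor, "A note on zeroes of superpotentials in F-theory", hep-th/9612077.
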